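\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\wm}{\widetilde{M}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Asymptotically sharp Sturm bounds for Siegel modular forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Sturm bound for Siegel modular forms on $\Gamma_0(N)$ in every degree, valid for all weights, characters and primes. It uses only the Fourier expansion at infinity. As $N$ becomes divisible by more and more primes, the number of coefficients it requires is asymptotic to the main term of the dimension of the space. Thus the bound is asymptotically the best possible, as Sturm's is in degree one.
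\end{abstract}

\section{Introduction}

By a theorem of Sturm \cite{St}, an elliptic modular form of weight $k$ on $\Gamma_0(N)$ is zero modulo a prime ideal as soon as its Fourier coefficients up to $k[\mathrm{SL}_2(\Z):\Gamma_0(N)]/12$ are. This number is the main term of the dimension of the space, so essentially nothing smaller can work. In higher degree, a \emph{Sturm bound} is an explicit finite set of indices with the same property. It has to contain at least as many inequivalent indices as the dimension. The basic question is whether about that many initial coefficients are enough.

In degree $2$, Sturm bounds were found by Poor--Yuen \cite{PY2} and Choi--Choie--Kikuta \cite{CCK}. Kikuta--Takemori \cite{KT} determined the sharp bound on the diagonal entries at level one, for all weights and all primes. Richter and Westerholt-Raum \cite{RR} obtained a bound at level one in every degree. Such bounds pass to congruence subgroups by taking a norm, which multiplies them by the index (see \cite[Corollary 2.3]{KT}, and also \cite{BD}). For $\Gamma_0(N)$ in degree $2$, that corollary asks for about $k^3N^9$ coefficients, while the dimension is about $k^3N^3$. Over $\C$ there are analytic bounds, such as those of Poor--Yuen \cite{PY1}, and Bakker--Grushevsky \cite{BG} recently found how the largest vanishing order along the boundary grows with the degree. These methods do not apply to congruences.

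In this paper we answer the question affirmatively for $\Gamma_0(N)$, in every degree and for every prime, in the limit $\sum_{\ell\mid N}1/\ell\to\infty$. For the remaining levels our bound is optimal up to a factor depending only on the degree. The asymptotic result seems to be new even over $\C$ and in degree $2$. It says that no form vanishes at the cusp to a much higher order than a count of parameters provides. So it resembles Nagata's conjecture on plane curves \cite{Na}, except that the point is special and the characteristic is arbitrary.

The proof has two steps. Suppose that $f$ vanishes at infinity to an order exceeding our bound. First, this order cannot drop much when we pass to a cusp which differs from infinity at one prime. Otherwise a trace operator would produce more independent modular forms than there are. Second, by repeating this step, we find that $f$ vanishes to high order at so many cusps that its norm must be zero. The use of norms is Sturm's. Taking the trace after multiplying by a form whose other conjugates are small is a device of Serre \cite[\S3]{Se}, carried over to Siegel modular forms by B\"ocherer--Nagaoka \cite{BN}. There the conjugates are $p$-adically small, while ours vanish to high order.

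\section{Statement of the results}

Let $g\ge2$, $d=g(g+1)/2$ and $\Gamma_g=\mathrm{Sp}_{2g}(\Z)$. We write symplectic matrices in blocks $\smat ABCD$ of size $g$. The subgroups $\Gamma_0(N)$ and $\Gamma^0(N)$ are defined by $C\equiv0$ and by $B\equiv0 \bmod N$ respectively. Both have index
\[
 \mu(N)=N^d\psi(N),\qquad
 \psi(N)=\prod_{\ell\mid N}\prod_{i=1}^g(1+\ell^{-i}),
\]
where $\ell$ runs over primes. Note that $\log\psi(N)=\sum_{\ell\mid N}1/\ell+O(1)$.

Let $M_k(\Gamma)$ be the space of Siegel modular forms of weight $k$ on a congruence subgroup $\Gamma\subset\Gamma_g$, and $M_k(\Gamma_0(N),\chi)$ the space with Dirichlet character $\chi$. A form in the latter space has an expansion
\[
 f=\sum_{0\le T\in\Lambda}a_f(T)q^T,\qquad q^T=e^{2\pi i\tr(TZ)},
\]
where $\Lambda$ is the lattice of half-integral symmetric matrices of size $g$. A subscript $R$ on a space of forms means that all coefficients lie in the ring $R$.

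Up to sign, $a_f(T)$ depends only on the class $\{{}^tUTU\mid U\in\GL_g(\Z)\}$ of $T$. Let $n_g(b)$ be the number of classes of matrices $0\le T\in\Lambda$ with $\tr T\le b$. For $b\to\infty$, and for even $k\to\infty$ when $-1\in\Gamma$, we have
\begin{equation}\label{eq:dim}
 n_g(b)\sim\nu_gb^d,\qquad \dim M_k(\Gamma)\sim c_g[\Gamma_g:\Gamma]k^d .
\end{equation}
The constant $\nu_g>0$ is a volume described in Section~\ref{sec:not}. The second formula is Hirzebruch--Mumford proportionality \cite{Mu,Ta}, and
\[
 c_g=2^{(g-1)(g-2)/2}\prod_{j=1}^g\frac{(j-1)!}{(2j)!}|B_{2j}|
\]
in terms of Bernoulli numbers. We put
\[
 \beta(N)=\left(\frac{c_g\,\mu(N)}{\nu_g}\right)^{1/d},
 \qquad\text{so that}\qquad n_g(\beta(N)k)\sim\dim M_k(\Gamma_0(N)).
\]

Let $\pp$ be any prime ideal of a number field, and $\OO_\pp$ its local ring.

\begin{Thm}\label{thm:main}
There is a constant $C_g$, depending only on $g$, with the following property. For $N\ge1$ and $k\ge0$, put
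\[
 b_k(N)=\left(1+\frac{C_g}{(\log 2\psi(N))^{1/d}}\right)\beta(N)\,k .
\]
Let $f\in M_k(\Gamma_0(N),\chi)_{\OO_\pp}$ and $e\ge1$. If $a_f(T)\equiv0\bmod\pp^e$ for all $T$ with $\tr T\le b_k(N)$, then $f\equiv0\bmod\pp^e$.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item The weight may be odd, and $\pp$ may divide $2$, $3$ or $N$. Since the space is spanned by forms with algebraic coefficients, the same coefficients determine a form over $\C$.
\item For $g=2$ we have $c_2=1/8640$ and $\nu_2=1/24$. So the bound is
\[
 \tr T\le(1+o(1))\,k\left(\frac{[\Gamma_2:\Gamma_0(N)]}{360}\right)^{1/3}
 \qquad(\psi(N)\to\infty).
\]
\item The error term cannot be replaced by one which tends to $0$ as $N\to\infty$. Let $X_{10}$ be Igusa's cusp form of degree $2$ and weight $10$. The expansion of $X_{10}(NZ)$ begins at trace $2N$, whereas $10\beta(N)\sim(1.405\ldots)N$ for prime $N$.
\item We do not determine the best bound at any single level. We have not computed $C_g$, and the error term decreases very slowly.
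\end{enumerate}
\end{Rem}

Counting the indices gives the analogue of Sturm's theorem announced above.

\begin{Cor}\label{cor}
For every $\varepsilon>0$ there is $N_0=N_0(g,\varepsilon)$ such that the following holds for every multiple $N$ of $N_0$. For all sufficiently large even $k$, the Sturm bound of Theorem~\ref{thm:main}, which is the same for all primes, meets at most
\[
 (1+\varepsilon)\dim M_k(\Gamma_0(N))
\]
classes.
\end{Cor}

The main term $\beta(N)k$ cannot be lowered at any level.

\begin{Thm}\label{thm:sharp}
Let $N\ge1$ and $0<\varepsilon<1$. For all sufficiently large even $k$ and every prime number $p$, there are a prime ideal $\pp\mid p$ and $f\in M_k(\Gamma_0(N))_{\OO_\pp}$ such that $f\not\equiv0\bmod\pp$ and
\[
 a_f(T)=0\quad\text{whenever}\quad\tr T\le(1-\varepsilon)\beta(N)k .
\]
\end{Thm}

\section{Notation}\label{sec:not}

Constants implied by $O$, $\ll$ and $\gg$ depend only on $g$.

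We order real symmetric matrices first by the trace and then lexicographically by their entries. This total order respects addition and multiplication by positive numbers. We call $T\ge0$ \emph{reduced} if it is the least element of its class. The reduced matrices form a convex cone. It has nonempty interior, because its countably many translates cover all positive definite matrices. Every class of semi-definite matrices in $\Lambda$ has exactly one reduced element. This proves the first formula in \eqref{eq:dim}, with $\nu_g$ the volume of the set of reduced $T$ with $\tr T\le1$, where $\Lambda$ has covolume $1$.

We fix a prime number $p$ and a valuation ring $\OO$ of $\overline\Q\subset\C$ above $p$. Its residue field $\F$ is algebraically closed. We write $f|\gamma$ for the usual right action $\det(CZ+D)^{-k}f(\gamma Z)$. We shall use two standard facts; see \cite{Sh} and \cite[Chapter V, \S1]{FC}.
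\begin{enumerate}
\item[(A)] For a congruence subgroup $\Gamma$, the space $M_k(\Gamma)$ is spanned by $M_k(\Gamma)_{\overline\Q}$, and $M_k(\Gamma_g)$ is spanned by $M_k(\Gamma_g)_\Z$. If $f\in M_k(\Gamma)_{\overline\Q}$ and $\gamma\in\Gamma_g$, then the coefficients of $f|\gamma$ lie in a number field and have bounded denominators.
\item[(B)] If the level of $\Gamma$ is prime to $p$ and $f\in M_k(\Gamma)_\OO$, then $f|\gamma$ has coefficients in $\OO$ for all $\gamma\in\Gamma_g$.
\end{enumerate}

Let $\wm_k(\Gamma)$ be the space of formal series over $\F$ obtained by reducing $M_k(\Gamma)_\OO$. By (A), every nonzero form with algebraic coefficients has a constant multiple with nonzero reduction, and $\dim_\F\wm_k(\Gamma)=\dim M_k(\Gamma)$. The \emph{leading term} of a nonzero series $f$ over $\F$ is its nonzero term with the least index $T$. We put $v(f)=\tr T$ for this index, and $v(0)=\infty$. Leading terms multiply, so
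\[
 v(fh)=v(f)+v(h),\qquad v(f+h)\ge\min\{v(f),v(h)\},\qquad v(f)\ge0 .
\]
A translation $Z\mapsto Z+S$ by an integral symmetric matrix does not change $v$.

For a prime $r\ge5$, let $G_r$ be the simple group $\mathrm{Sp}_{2g}(\F_r)/\{\pm1\}$. It contains the subgroup $P_r$ and the subset $H_r$ given by
\[
 P_r=\{C=0\},\qquad H_r=\{\det A=0\}.
\]
We have $H_rP_r=H_r$. For a subset $X$ of a finite group, $\PP(X)$ is the proportion of the elements of the group which lie in $X$.

\section{Norms and traces}

The aim of this section is Proposition~\ref{prop:key}, which compares the vanishing orders of a form at neighbouring cusps.

\subsection{Norms}

Let $\sigma(N)$ be the supremum of $v(f)/(kN)$ over all $k>0$ and all nonzero $f\in\wm_k(\Gamma_0(N))$. Substituting $Z/N$ for $Z$, we see that it is also the supremum of $v(f)/k$ for the group $\Gamma^0(N)$.

\begin{Lem}\label{lem:norm}
If $M\mid N$, then $\sigma(N)\le\sigma(M)\psi(N)/\psi(M)$. Moreover $\sigma(N)\ll\psi(N)$.
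\end{Lem}

\begin{proof}
Let $f\in M_k(\Gamma^0(N))_\OO$ have nonzero reduction $\widetilde f$. For each coset in $\Gamma^0(N)\backslash\Gamma^0(M)$, scale $f|\gamma$ so that it has nonzero reduction. The product of these forms is a form on $\Gamma^0(M)$ of weight $k\mu(N)/\mu(M)$ with nonzero reduction. Among the cosets, $(N/M)^d$ are represented by translations. Hence the reduction of the product has $v\ge(N/M)^dv(\widetilde f)$. This gives the first assertion.

By \cite[Theorem I]{RR}, a form in $M_k(\Gamma_g)_\Z$ is zero modulo $p$ if its coefficients are so for all $T$ with diagonal entries at most $(4/3)^gk/16$. Extending scalars to $\F$, we get $\sigma(1)\le g(4/3)^g/16$. The second assertion is now the case $M=1$ of the first.
\end{proof}

\subsection{The action of finite symplectic groups}

We call a pair $(M,L)$ of positive integers \emph{admissible} if $ML$ is squarefree and every prime $r\mid L$ satisfies
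\[
 r\ge5,\qquad r\ne p,\qquad\text{and}\qquad r>\mu(p)\ \text{ in case }p\mid M .
\]
For such a pair, let $\Gamma(M,L)$ be the kernel of the surjection
\[
 \Gamma_0(M)\longrightarrow G=\prod_{r\mid L}G_r .
\]
It contains $-1$ and has index $\mu(M)\#G$ in $\Gamma_g$.

\begin{Lem}\label{lem:int}
The group $G$ preserves $M_k(\Gamma(M,L))_\OO$. Hence it acts on $\wm_k(\Gamma(M,L))$, compatibly with products.
\end{Lem}

\begin{proof}
If $p\nmid M$, this is (B). Suppose $p\mid M$. Let $K$ and $K_0$ be the fields of quotients of forms of equal weight with algebraic coefficients, on $\Gamma(M,L)$ and on $\Gamma(M/p,L)$ respectively. Every element of $K$ has degree at most $\mu(p)$ over $K_0$, so $[K:K_0]\le\mu(p)$.

The least $p$-adic valuation of the Fourier coefficients of a form defines a valuation on $K$. By (B), its restriction to $K_0$ is fixed by $G$. So $G$ permutes the extensions of this restriction to $K$, of which there are at most $\mu(p)$. As $G$ is generated by elements of prime order greater than $\mu(p)$, it fixes each extension. Now apply this to $f^4/\theta^k$, where $\theta\in M_4(\Gamma_g)_\Z$ is the theta series of the lattice $E_8$, whose constant term is $1$.
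\end{proof}

In particular, a product or sum of the conjugates of a reduced form under a subgroup of $G$ is the reduction of a form invariant under that subgroup. Indeed, we may take the same product or sum for a lift.

\begin{Lem}\label{lem:lag}
Let $r\ge5$ be a prime.
\begin{enumerate}
\item We have $\PP(G_r\setminus H_r)=1/\psi(r)$ and $\psi(r)\le1+2/r$.
\item If $z\in G_r\setminus P_r$, then at most $4\#H_r/r$ elements $y\in H_r$ satisfy $yz\in H_r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $V$ and $V^-$ be the Lagrangian subspaces of $\F_r^{2g}$ spanned by the first and by the last $g$ basis vectors. For a random $y\in G_r$, the Lagrangian $W=y^{-1}V^-$ is uniformly distributed. We have $y\in H_r$ exactly when $W\cap V\ne0$, and $yz\in H_r$ exactly when $W\cap zV\ne0$.

There are $\prod_{i=1}^g(r^i+1)$ Lagrangians, and $r^d$ of them are transversal to a given one. So the probability of meeting a given Lagrangian is $1-1/\psi(r)$. In every degree this lies between $1/(r+1)$ and $1/(r-1)$, which proves (1).

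For (2), note that $zV\ne V$. A given line $l\subset V$ lies in $W$ with probability $1/(r^g+1)$, and then $W/l$ is a uniformly distributed Lagrangian of $l^\perp/l$. If moreover $l\not\subset zV$ and $W\cap zV\ne0$, then $W/l$ meets the image of $zV\cap l^\perp$, which is a fixed Lagrangian of $l^\perp/l$. We sum separately over the lines in $V\cap zV$ and over the other lines in $V$. The probability that $W$ meets both $V$ and $zV$ is then at most
\[
 \frac1{r^g+1}\left(\frac{r^{g-1}-1}{r-1}+\frac{r^g-1}{(r-1)^2}\right)
 \le\frac2{(r-1)^2}\le\frac4r\cdot\frac1{r+1}\le\frac4r\,\PP(H_r).\qedhere
\]
\end{proof}

\subsection{Forms with prescribed leading terms}

\begin{Lem}\label{lem:lead}
There is a positive multiple $w$ of $4$, depending only on $g$, with the following property. For every reduced $T\in\Lambda$ and every integer $n\ge\tr T$, there is $F_{T,n}\in\wm_{wn}(\Gamma_g)$ with leading term $q^T$.
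\end{Lem}

\begin{proof}
We use two results of Faltings--Chai \cite[V.2.3, V.2.7]{FC}; for the second, see also \cite[Proposition 7.2.3.16]{La}. First, the ring of integral modular forms of level one and even weight is finitely generated, and its Proj is the minimal compactification over $\Z$. Second, Fourier expansion identifies the completed strict local ring at the zero-dimensional cusp in characteristic $p$ with the ring of all $\GL_g(\Z)$-invariant formal series $\sum_{0\le T\in\Lambda}a(T)q^T$ over the Witt vectors of $\F$.

Choose $w$ divisible by $4$ so that $\bigoplus_nM_{wn}(\Gamma_g)_\Z$ is generated by $M_w(\Gamma_g)_\Z$. This module has a basis consisting of $E=\theta^{w/4}$ and forms $F_1,\dots,F_s$ without constant term. The maximal ideal of the cusp is generated by $p$ and the $F_i/E$. So the sum of $q^{T'}$ over all $T'$ in the class of $T$ is, modulo $p$, a power series in the $F_i/E$. Since $v(F_i/E)\ge1$, discarding the monomials of degree greater than $n$ does not affect the terms of trace at most $n$. Multiplying the remaining polynomial by $E^n$ gives $F_{T,n}$.
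\end{proof}

\begin{Lem}\label{lem:rank}
Fix an admissible pair $(M,L)$ and a subset $X\subset G$. Let $u\to\infty$, and let $k\ge wu/M$ be a multiple of $w$. Then the subspace
\[
 \{h\in\wm_k(\Gamma(M,L))\mid v(h|x)\ge u\text{ for all }x\in X\}
\]
has codimension at least $(1+o(1))\,\#X\,\nu_gu^d$.
\end{Lem}

\begin{proof}
First let $L=1$ and $X=\{1\}$. Choose reduced representatives $S$ for the $M^d$ cosets in $\Lambda/M\Lambda$, and let $n_0$ bound their traces. For reduced $T$ with $\tr T<u/M-n_0$, the form
\[
 F_{S,n_0}(Z)\,F_{T,k/w-n_0}(MZ)\in\wm_k(\Gamma_0(M))
\]
has leading term $q^{S+MT}$. These indices are distinct and have trace less than $u$. There are $(1+o(1))\nu_gu^d$ of them, which proves this case.

Next let $L$ be arbitrary and $X=G$. Take a reduced $T$ of trace $1$. The factor $G_r$ moves the form $F_{T,1}(Z/r)$, because a suitable translation multiplies its leading term by a nontrivial $r$-th root of unity. Every nontrivial normal subgroup of $G$ contains some $G_r$. So $G$ acts faithfully on $\bigoplus_n\wm_{wn}(\Gamma(1,L))$. By Dedekind's theorem on the independence of characters, there are homogeneous elements $e_1,\dots,e_{\#G}$ of this ring with
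\[
 \Delta=\det(e_i|x)_{i,x}\ne0 .
\]
Multiplying by powers of $\theta$, we may assume that they have the same weight $k_0$, divisible by $w$. Consider $h=\sum a_ie_i$ with $a_i\in\wm_{k-k_0}(\Gamma_0(M))$. If $v(h|x)\ge u$ for all $x\in G$, then Cramer's rule gives $v(a_i)\ge u-v(\Delta)$ for all $i$. We apply the first case with $u-v(\Delta)-Mk_0/w$ in place of $u$. It shows that the codimension is at least $(1+o(1))\,\#G\,\nu_gu^d$.

The general case follows by averaging, as in Shearer's inequality. Write $\rho(X)$ for the codimension. List the elements of $G$ as $x_1,x_2,\dots$ and put
\[
 \delta_i=\rho(\{x_1,\dots,x_i\})-\rho(\{x_1,\dots,x_{i-1}\}).
\]
The conditions at $x_i$ still have rank at least $\delta_i$ if some of the earlier conditions are omitted. Hence $\rho(Y)\ge\sum_{x_i\in Y}\delta_i$ for every $Y\subset G$. Also $\rho(\gamma X)=\rho(X)$ for $\gamma\in G$. Averaging over the sets $Y=\gamma X$ gives $\rho(X)\ge\PP(X)\rho(G)$.
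\end{proof}

\subsection{Traces}\label{sub:trace}

Let $(M,L)$ be admissible, let $k$ be a positive multiple of $w$, and let
\[
 0\ne f\in\wm_k(\Gamma_0(M)\cap\Gamma^0(L)),\qquad
 \phi(x)=\frac{v(f|x)}{kM}\quad(x\in G).
\]
The product of all $f|x$ is a nonzero form on $\Gamma_0(M)$. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:mean}
 \frac1{\#G}\sum_{x\in G}\phi(x)\le\sigma(M)\ll\psi(M).
\end{equation}

For a prime $r\mid L$, write $G=G^{(r)}\times G_r$. An element of $G_r\setminus H_r$ is a product $\smat A0CD\smat 1S01$. The first factor fixes $f$, and the second acts by a translation. Therefore
\begin{equation}\label{eq:cell}
 \phi(x,y)=\phi(x,1)\qquad(x\in G^{(r)},\ y\in G_r\setminus H_r).
\end{equation}
For $y\in H_r$ the value may be smaller. We show that it can be much smaller only for few $x$.

\begin{Prop}\label{prop:key}
Let $0<\alpha\le1$ and $0\le s<t$. Let $X$ be the set of $x\in G^{(r)}$ such that $\phi(x,1)\ge t$, and $\phi(x,y)\le s$ for at least $\alpha\#H_r$ elements $y\in H_r$. Assume that $\delta=t-s-4t/(\alpha r)$ is positive. Then
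\[
 \PP(X)\,\nu_g\,\delta^d\le c_g\,\psi(M)\left(1+\frac{w\delta}r\right)^d .
\]
\end{Prop}

\begin{proof}
We first construct a form $m\in\wm_{k_1}(\Gamma(Mr,L/r))$, with $k_1$ a positive multiple of $w$, such that
\begin{equation}\label{eq:peak}
 v(m|x)\le sMk_1,\qquad v(m|zx)\ge(s+\delta)Mk_1
\end{equation}
for all $x\in X$ and $z\in G_r\setminus P_r$.

Put $j=\lceil\alpha\#H_r\rceil$. For each subset $I\subset H_r$ with $j$ elements, let $f_I=\prod_{y\in I}f|y$. The group $P_r$ permutes these forms. Let $x\in X$. By the definition of $X$, some $I$ satisfies $v(f_I|x)\le sMjk$. If $z\notin P_r$, then Lemma~\ref{lem:lag} and \eqref{eq:cell} show that every $I$ satisfies
\[
 v(f_I|zx)=Mk\sum_{y\in I}\phi(x,yz)
 \ge Mkt\left(j-\frac{4\#H_r}r\right)\ge(s+\delta)Mjk .
\]
Since $\F$ is infinite, we can choose $m_0=\sum_Ia_If_I$ with $a_I\in\F$ such that
\[
 v(m_0|\gamma)=\min_Iv(f_I|\gamma)\qquad\text{for all }\gamma\in G .
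\]
Indeed, the vector $(a_I)$ only has to avoid finitely many proper subspaces. Then $m=\prod_{\gamma\in P_r}m_0|\gamma$ is a form on $\Gamma(Mr,L/r)$, the preimage of $P_r$ in $\Gamma_0(M)$. It satisfies \eqref{eq:peak} with $k_1=jk\#P_r$. Its powers satisfy \eqref{eq:peak} too, so we may let $k_1\to\infty$.

Put $u=\delta Mk_1$ and $k_2=w\lceil\delta k_1/r\rceil$. Consider the linear map
\begin{gather*}
 \wm_{k_2}(\Gamma(Mr,L/r))\longrightarrow\wm_{k_1+k_2}(\Gamma(M,L/r)),\\
 h\longmapsto\Tr(mh)=\sum_{z\in P_r\backslash G_r}(mh)|z .
\end{gather*}
Suppose that $\Tr(mh)=0$, and let $x\in X$. Then $-(mh)|x$ is a sum of terms $(mh)|zx$ with $z\notin P_r$. By \eqref{eq:peak} we get $v((mh)|x)\ge(s+\delta)Mk_1$, and hence $v(h|x)\ge u$.

The pair $(Mr,L/r)$ is admissible and $k_2\ge wu/(Mr)$. So Lemma~\ref{lem:rank} bounds the rank of our map from below. The dimension of the target bounds it from above. By \eqref{eq:dim},
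\[
 (1+o(1))\,\#X\,\nu_g(\delta Mk_1)^d\le c_gM^d\psi(M)\,\#G^{(r)}(k_1+k_2)^d .
\]
Divide by $\#G^{(r)}(Mk_1)^d$ and let $k_1\to\infty$.
\end{proof}

\section{Proof of the main results}

We put
\[
 \Psi=\psi(N),\qquad\tau=\frac{\beta(N)}N=\left(\frac{c_g\Psi}{\nu_g}\right)^{1/d}.
\]
Theorem~\ref{thm:main} follows from the estimate
\begin{equation}\label{eq:goal}
 \sigma(N)\le\left(1+O\bigl((\log2\Psi)^{-1/d}\bigr)\right)\tau .
\end{equation}
To see this, choose $\OO$ above $\pp$ and suppose that $f\not\equiv0\bmod\pp^e$. The case $k=0$ is trivial, so let $k>0$. Write $f=\varpi^if_1$, where $\varpi$ is a uniformizer, $i<e$ and $f_1\not\equiv0\bmod\pp$. Some power of $f_1$ has trivial character, and taking powers does not change the ratio of $v$ to the weight. So \eqref{eq:goal} gives an index $T$ with $\tr T\le b_k(N)$ for which $a_{f_1}(T)$ is a unit. Then $a_f(T)\not\equiv0\bmod\pp^e$.

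We next reduce \eqref{eq:goal} using Lemma~\ref{lem:norm}. The lemma proves \eqref{eq:goal} when $\Psi$ is bounded. It also allows us to replace $N$ by the product of its prime factors, which leaves $\Psi$ unchanged. If then $p\mid N$ and $p\ge\Psi$, with $\Psi$ large, we have $\sigma(N)\le(1+2/\Psi)\sigma(N/p)$ and $\Psi/2\le\psi(N/p)\le\Psi$. In this case \eqref{eq:goal} for $N$ follows from \eqref{eq:goal} for $N/p$. So we may assume that
\begin{center}
$N$ is squarefree, $\Psi$ is sufficiently large in terms of $g$,\\
and either $p\nmid N$ or $p<\Psi$.
\end{center}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $N=ML$, where $L$ is the product of the primes $r\mid N$ with $r>\Psi^{d+1}$. Since $\mu(p)<3p^d$, the pair $(M,L)$ is admissible. By Mertens' theorem, $\psi(M)\ll\log\Psi$. Hence
\[
 \lambda:=\log\psi(L)\sim\log\Psi\qquad(\Psi\to\infty).
\]
Let $0\ne f_0\in\wm_k(\Gamma_0(N))$ with $k>0$. Passing to a power, we may assume $w\mid k$. We apply Subsection~\ref{sub:trace} to $f(Z)=f_0(Z/L)$. The number to be bounded is $v(f_0)/(kN)=\phi(1)$.

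Put $\alpha=1/\Psi$ and $\xi=c_g\psi(M)/\nu_g=\tau^de^{-\lambda}$. For $0\le s<t\le\Psi$ and every prime $r\mid L$, the set $X$ of Proposition~\ref{prop:key} satisfies
\begin{equation}\label{eq:drop}
 \PP(X)<\xi\left(\frac{1+\alpha}{t-s}\right)^d .
\end{equation}
Indeed, suppose $X\ne\emptyset$. As $r>\Psi^4$, the proposition gives
\[
 t-s\le4\Psi^{-2}+(1+w\Psi^{-3})\bigl(\xi/\PP(X)\bigr)^{1/d},
\]
and this holds trivially if $\delta\le0$. Since $\xi/\PP(X)\ge c_g/\nu_g$, we get \eqref{eq:drop} for large $\Psi$.

We now choose a decreasing sequence of orders. Put
\[
 \kappa=\frac1{4d},\qquad\lambda_1=(1-2\kappa)\lambda,\qquad
 n=\lfloor\lambda_1\rfloor,\qquad\pi_j=e^{-\lambda}\frac{\lambda_1^j}{j!} .
\]
Define $t_0>t_1>\dots>t_n$ by $t_n=\tau\lambda^{-1/d}$ and
\[
 t_0-t_1=(1+\alpha)\tau,\qquad
 t_j-t_{j+1}=(1+\alpha)\left(\frac\xi{\kappa\pi_j}\right)^{1/d}\quad(1\le j<n).
\]
For $1\le j<n$ we have
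\[
 \frac\xi{\pi_j}=\tau^d\frac{j!}{\lambda_1^j}
 \le\frac{\tau^d}{\lambda_1}\cdot\frac{j!}{j^{j-1}} .
\]
The series $\sum_j(j!/j^{j-1})^{1/d}$ converges. Hence
\[
 t_0=\bigl(1+O(\lambda^{-1/d})\bigr)\tau ,
\]
and in particular $t_0\le\Psi$. So \eqref{eq:goal} will follow once we show that $\phi(1)<t_0$.

Define the \emph{length} of $x=(x_r)\in G$ to be the number of primes $r$ with $x_r\in H_r$, and similarly in $G^{(r)}$. Let $\Omega_j$ be the set of $x\in G$ of length $j$ with $\phi(x)\ge t_j$.

\begin{Lem}\label{lem:spread}
If $\phi(1)\ge t_0$, then $\PP(\Omega_j)\ge\pi_j$ for $0\le j\le n$.
\end{Lem}

\begin{proof}
The elements of length $0$ have proportion $1/\psi(L)=\pi_0$. By \eqref{eq:cell}, $\phi$ is constant on them. This proves the case $j=0$.

Assume the assertion for some $j<n$, and fix a prime $r\mid L$. Let $X\subset G^{(r)}$ be the set of Proposition~\ref{prop:key} for $t=t_j$ and $s=t_{j+1}$. Let $Y$ be the set of $x\in G^{(r)}$ of length $j$ with $\phi(x,1)\ge t_j$. We claim that
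\begin{equation}\label{eq:bad}
 \PP(X\cap Y)\le\kappa\pi_j .
\end{equation}
For $j\ge1$, this follows from \eqref{eq:drop} and the choice of $t_j-t_{j+1}$. For $j=0$, \eqref{eq:drop} gives $\PP(X)<e^{-\lambda}\le\PP(Y)$, so $X$ does not contain $Y$. But \eqref{eq:cell} shows that $\phi(x,y)=\phi(1,y)$ for all $x\in Y$ and $y\in G_r$. Hence $X$ either contains $Y$ or is disjoint from it. So $X\cap Y=\emptyset$, and the claim holds.

If $x\in Y\setminus X$, then $(x,y)\in\Omega_{j+1}$ for at least $(1-\alpha)\#H_r$ elements $y\in H_r$. Also, by \eqref{eq:cell}, the set $\{x\in\Omega_j\mid x_r\notin H_r\}$ equals $Y\times(G_r\setminus H_r)$. Put $\eta_r=\psi(r)-1$, so that $\PP(H_r)=\eta_r\PP(G_r\setminus H_r)$. From \eqref{eq:bad} we obtain
\[
 \PP\{x\in\Omega_{j+1}\mid x_r\in H_r\}
 \ge(1-\alpha)\,\eta_r\bigl(\PP\{x\in\Omega_j\mid x_r\notin H_r\}-\kappa\pi_j\bigr).
\]

We sum this over $r\mid L$. The left side gives $(j+1)\PP(\Omega_{j+1})$. Put $\eta=\sum_r\eta_r$. Then $\eta\ge\lambda>j$, and $\eta_r\le2/r\le\alpha$ for each $r$. So for $x\in\Omega_j$, the sum of $\eta_r$ over the primes with $x_r\notin H_r$ is at least $\eta-j\alpha\ge(1-\alpha)\eta$. Therefore
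\[
 (j+1)\PP(\Omega_{j+1})\ge(1-\alpha)(1-\alpha-\kappa)\,\eta\,\pi_j
 \ge\lambda_1\pi_j=(j+1)\pi_{j+1},
\]
where we used $2\alpha\le\kappa$.
\end{proof}

Suppose now that $\phi(1)\ge t_0$. By Stirling's formula and $e^\lambda\le\Psi$,
\[
 \pi_n\ge e^{-\lambda}\frac{n^n}{n!}\gg e^{-2\kappa\lambda}\lambda^{-1/2}
 \ge\Psi^{-1/(2d)}\lambda^{-1/2}.
\]
Lemma~\ref{lem:spread} then gives
\[
 \frac1{\#G}\sum_{x\in G}\phi(x)\ge t_n\pi_n\gg\frac{\Psi^{1/(2d)}}{\log\Psi}.
\]
By \eqref{eq:mean}, the left side is $O(\log\Psi)$. This is a contradiction for large $\Psi$. Hence $\phi(1)<t_0$, which proves \eqref{eq:goal} and the theorem. \qed

\subsection{Proof of Corollary~\ref{cor}}

For fixed $N$ and even $k\to\infty$, \eqref{eq:dim} gives
\[
 \frac{n_g(b_k(N))}{\dim M_k(\Gamma_0(N))}\longrightarrow
 \left(1+\frac{C_g}{(\log2\psi(N))^{1/d}}\right)^d .
\]
Let $N_0$ be the product of all primes up to $y$. Then $\psi(N)\ge\psi(N_0)$ for every multiple $N$ of $N_0$, and $\psi(N_0)\to\infty$ as $y\to\infty$. So the limit is less than $1+\varepsilon$ once $y$ is large. \qed

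\subsection{Proof of the sharpness}

We prove Theorem~\ref{thm:sharp} by the usual count of parameters. For large even $k$, \eqref{eq:dim} gives
\[
 n_g\bigl((1-\varepsilon)\beta(N)k\bigr)<\dim M_k(\Gamma_0(N)).
\]
Each class imposes one linear condition. So by (A) there is a nonzero form with algebraic coefficients whose coefficients vanish for $\tr T\le(1-\varepsilon)\beta(N)k$. A suitable constant multiple of it is $\pp$-integral and nonzero modulo $\pp$. \qed

\end{document}
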